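# The exact kernel regularity for multilinear Calderón–Zygmund operators on Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grafakos and Kalton proved that an $m$-linear Calderón–Zygmund operator maps $H^{p_1}\times\dots\times H^{p_m}$ into $L^p$ when its kernel is sufficiently smooth. We determine the smoothness that is needed. For the modulus $t^\sigma\theta(t)$, where $\sigma=\sum_j n(1/p_j-1)_+$ and $\theta$ is nondecreasing, the necessary and sufficient condition is $\int_0^1\theta^r\,dt/t<\infty$, with $1/r=\sum_{p_j\le1}1/p_j$. Under the usual cancellation hypothesis, the same condition characterizes boundedness into $H^p$, except in one resonant case, where we find the exact stronger condition. We also obtain the sharp threshold for weighted Hardy spaces and the optimal Lorentz estimate at the critical smoothness.

## 1. Introduction

### 1.1. Known results

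Let $m\ge2$ and $1/p=\sum_j1/p_j$. Let $T$ be an $m$-linear Calderón–Zygmund operator on $\mathbb R^n$ whose kernel satisfies
$$|\partial^\alpha K(x,\mathbf y)|\le C\rho^{-mn-|\alpha|}\quad(|\alpha|\le N),\qquad \rho=\max_j|x-y_j|.\tag{1}$$

Grafakos and Kalton [GK] proved that $T:\prod H^{p_j}\to L^p$ when all $p_j\le1$. Their proof and norm estimate use $\lfloor n(1/p-1)\rfloor+1$ derivatives. Grafakos, Nakamura, Nguyen and Sawano [GNNS] obtained the target $H^p$ under a cancellation condition and more smoothness. See also Hart and Lu [HL] for the bilinear case.

The best explicit conditions I know for the full range of exponents are those of Cruz-Uribe, Moen and Nguyen [CMN]. For $w\in A_\infty$ put $\iota_w=\inf\{v>1:w\in A_v\}$. Let $w_j\in A_\infty$, $w=\prod w_j^{p/p_j}$ and $N_0=\max_j\lfloor mn(\iota_{w_j}/p_j-1)\rfloor_+$. They prove that $T$ maps $\prod H^{p_j}(w_j)$

- into $L^p(w)$ if $N\ge N_0+(m-1)n$;
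- into $H^p(w)$, under cancellation, if $N>N_0+mn+\lfloor n(\iota_w/p-1)\rfloor_+$.

Related results in other function spaces are in [LL, GLMY, T]. For kernels with a modulus of continuity $\omega$, Maldonado and Naibo [MN] proved the bound $L^1\times L^1\to L^{1/2,\infty}$ when $\int_0^1\omega^{1/2}dt/t<\infty$. Lu and Zhang [LZ] weakened this to the ordinary Dini condition. Sharp results are also known for a different problem, that of Fourier multipliers with Sobolev regularity [GMNT].

### 1.2. Setting

We use the maximum norm, so $B(c,\ell)$ is the open cube with centre $c$ and radius $\ell$. We write $\langle g\rangle_B=|B|^{-1}\int_B|g|$ and $\mathbf e=(1,0,\dots,0)$. The Hardy–Littlewood maximal operator is $M$.

Fix any integer $d\ge0$. A *modulus* is a function $\omega:(0,1]\to(0,1]$ with $\omega(1)=1$ and
$$\lambda^{d+1}\omega(t)\le\omega(\lambda t)\le\omega(t)\qquad(0<\lambda,t\le1).\tag{2}$$
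We set $\omega(t)=1$ for $t\ge1$.

As in [GK], fix $1<q_1,\dots,q_m,q<\infty$ with $1/q=\sum1/q_j$. We write $T\in CZ(\omega_1,\dots,\omega_m)$ if the following hold for some constant $C_T$.

**(K0)** $T$ maps $\prod L^{q_j}$ into $L^q$ with norm at most $C_T$. For $g_j\in L_c^\infty$ and a.e. $x\notin\bigcap\operatorname{supp}g_j$, we have $T\mathbf g(x)=\int K(x,\mathbf y)\prod g_j(y_j)\,d\mathbf y$.

**(K1)** $|K(x,\mathbf y)|\le C_T\rho^{-mn}$.

**(K2)** For every $j$, every $(x,\mathbf y)$ and every $0<\delta\le\rho/2$, there is a polynomial $P$ of degree at most $d$ with
$$|K(x,y_1,\dots,y_{j-1},z,y_{j+1},\dots,y_m)-P(z)|\le C_T\,\omega_j(\delta/\rho)\rho^{-mn},\qquad z\in B(y_j,\delta).$$

We write $CZ(\omega)$ if all $\omega_j=\omega$. For $d=0$, (K2) is the usual modulus of continuity condition. By Taylor's theorem, (1) implies (K2) with $\omega_j(t)=t^N$ and $d\ge N-1$. No regularity in $x$ is assumed.

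Let $0<p_j\le\infty$, with $H^{p_j}=L^{p_j}$ for $p_j>1$. We always assume $p<q$. This is automatic when $p\le1$. For standard Calderón–Zygmund operators every choice of $(q_j)$ is available [GT].

Let $\mathcal D$ be the space of functions in $L_c^\infty$ whose moments vanish up to order $D$, where $D\ge2d$ is any sufficiently large fixed integer. *Bounded* means that the norm inequality holds for $f_j$ in the dense subspace $\mathcal D$ when $p_j<\infty$, and for $f_j\in L_c^\infty$ when $p_j=\infty$. The cancellation condition of [GNNS, CMN] is:

**(C$_L$)** For all $g_1,\dots,g_m\in\mathcal D$ and $|\alpha|\le L$, the function $x^\alpha T\mathbf g(x)$ is integrable and has integral zero.

### 1.3. Results

Put
$$J=\{j:p_j\le1\},\quad \sigma_j=n\Big(\frac1{p_j}-1\Big)_+,\quad\sigma=\sum_j\sigma_j,\quad \frac1r=\sum_{j\in J}\frac1{p_j},\quad\frac1u=\sum_{j\notin J}\frac1{p_j}.$$
For a modulus $\omega$ put $\theta(t)=t^{-\sigma}\omega(t)$. In one configuration of exponents we need a monotonicity hypothesis:

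**(M)** If some $p_i=1$ and some $p_j<1$, then $\theta$ is nondecreasing.

**Theorem A.** *Let $J\neq\emptyset$ and assume (M). Every $T\in CZ(\omega)$ is bounded from $\prod H^{p_j}$ into $L^p$ if and only if*
$$\Theta:=\Big(\int_0^1\theta(t)^r\,\frac{dt}t\Big)^{1/r}<\infty.\tag{3}$$
*In that case $\|T\|\lesssim C_T\Theta$. Condition (3) is necessary even among translation-invariant operators.*

Call the exponents *resonant* if all $p_j\le1$ and $n/p$ is an integer.

**Theorem B.** *Let $J\ne\emptyset$ and $L=\lfloor n/p\rfloor-n$. Consider the statement that every $T\in CZ(\omega)$ satisfying (C$_L$) is bounded from $\prod H^{p_j}$ into $H^p$.*

1. *For nonresonant exponents, assuming (M), the statement is equivalent to (3).*
2. *For resonant exponents, it is equivalent to*
$$\int_0^1\Big(\int_0^t\theta(s)\,\frac{ds}s\Big)^p\frac{dt}t<\infty.\tag{4}$$

If $J=\emptyset$, the sufficiency statements remain true with $\sigma=0$ and $r=1$, where $p\le1$ in Theorem B. Thus the ordinary Dini condition and cancellation give $\prod L^{p_j}\to H^p$ for all $1/m<p\le1$.

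The next two theorems allow different smoothness $s_j>0$ in different variables.

**Theorem C.** *Let $0<p_j<\infty$, $w_j\in A_\infty$, $w=\prod w_j^{p/p_j}$ and $\tau_j=n(\iota_{w_j}/p_j-1)_+$. Let $T\in CZ(t^{s_1},\dots,t^{s_m})$, with $q$ large enough in terms of $p$ and $w$. If*
$$\sum_j\tau_j/s_j<1,\tag{5}$$
*then $T$ maps $\prod H^{p_j}(w_j)$ into $L^p(w)$. If also (C$_L$) holds with $L=\lfloor n(\iota_w/p-1)\rfloor_+$, then $T$ maps into $H^p(w)$.*

*For any prescribed $p_j$, $s_j$ and $\iota_{w_j}$ violating (5), the $L^p(w)$ bound fails for some such operator and weights.*

**Theorem D.** *If $\sum_j\sigma_j/s_j=1$, then every $T\in CZ(t^{s_1},\dots,t^{s_m})$ maps $\prod H^{p_j}$ into the Lorentz space $L^{p,u}$. When all $s_j=\sigma$, the index $u$ cannot be lowered.*

### 1.4. Comparison with earlier work

In the setting of [GK], the least admissible $N$ in (1) is exactly $\lfloor n(1/p-m)\rfloor+1$. This is $(m-1)n$ fewer derivatives than are used there. Both conditions of [CMN] are replaced by the single sharp condition $N>\sum\tau_j$.

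For example, on $H^1\times\dots\times H^1$, the results of [CMN] require $(m-1)n$ derivatives for the target $L^{1/m}$ and more than $(2m-1)n$ for $H^{1/m}$. By Theorems A and B, a modulus $\omega(t)\approx\log^{-a}(e/t)$ suffices exactly when $a>m$ and $a>m+1$, respectively. In particular, the Dini condition of [LZ] does not give the $H^1$ estimate.

One special case is close to existing arguments. For power moduli and all $p_j\le1$, sufficiency in Theorem A can be obtained by redistributing the decay in the pointwise estimate of [GK]. To my knowledge, the characterizations (3) and (4), the sharp regularity for Hardy targets, the threshold (5) and the sharp Lorentz estimate are new. I do not characterize the moduli that violate (M). Section 6.6 shows that the norm estimate of Theorem A can fail for them.

The use of the smallest atom and of the averaging lemma (T3) below comes from [GK]. The use of the Fefferman–Stein inequality follows [GNNS, CMN]. There are two further ingredients. We keep a common scale for all variables until the final summation. We also localize the inputs to the scale of the maximal function before applying (C$_L$), correcting their moments as in molecular theory [TW].

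## 2. Standard tools

Fix $\phi\in C_c^\infty(B(0,1))$ with integral one, and put $M_\phi F=\sup_{\delta>0}|\phi_\delta*F|$. Let $0<v<\infty$ and $w\in A_\infty$. Then $\|F\|_{H^v(w)}\approx\|M_\phi F\|_{L^v(w)}$, and the grand maximal function gives an equivalent quasi-norm.

An *atom* is a function $a\in\mathcal D$ with $|a|\le1_{Q_a}$ for a cube $Q_a=B(c_a,\ell_a)$. For $Q=B(c,\ell)$ put $\psi_Q(x)=(1+|x-c|/\ell)^{-1}$.

**(T1) Atomic decomposition** ([S, Ch. III], [ST, Ch. VIII]). Every $f\in\mathcal D$ is a sum $\sum\lambda_aa$ of atoms, with $\lambda_a\ge0$, such that $\sum\lambda_a|a|\in L^b$ for all $1<b<\infty$ and
$$\Big\|\sum\lambda_a1_{Q_a}\Big\|_{L^v(w)}\lesssim\|f\|_{H^v(w)}.$$
If $w=1$ and $v\le1$, then also $\sum\lambda_a^v|Q_a|\lesssim\|f\|_{H^v}^v$. The reverse of the displayed inequality holds for every finite sum of atoms.

**(T2) Weighted Fefferman–Stein inequality** ([AJ], with $\psi_Q^n\approx M1_Q$). If $\kappa>n\max(1,\iota_w/v)$ and $\mu_i\ge0$, then
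$$\Big\|\sum\mu_i\psi_{Q_i}^\kappa\Big\|_{L^v(w)}\lesssim\Big\|\sum\mu_i1_{Q_i}\Big\|_{L^v(w)}.$$
Hence we may enlarge the cubes in (T1) so that $\ell_a\in2^{\mathbb Z}$.

**(T3) Averaging lemma** ([GK, Lemma 2.1]; [CMN, §3] with the reverse Hölder inequality). Suppose $g_i$ vanishes outside $Q_i$ and $\|g_i\|_q\le\mu_i|Q_i|^{1/q}$. If $q$ is large enough in terms of $v$ and $w$, then
$$\Big\|\sum|g_i|\Big\|_{L^v(w)}\lesssim\Big\|\sum\mu_i1_{Q_i}\Big\|_{L^v(w)}.$$
For $w=1$, any $q>\max(1,v)$ suffices.

**(T4) Summation in weak $L^v$** ([STW]). For $v<1$, $\|\sum g_i\|_{v,\infty}^v\lesssim\sum\|g_i\|_{v,\infty}^v$.

## 3. Pointwise estimates

In Sections 3–5, $T\in CZ(\omega_1,\dots,\omega_m)$ with $C_T=1$, and $R$ ranges over $2^{\mathbb Z}$. Put $\Omega(\mathbf t)=\min_j\omega_j(t_j)$.

Choose a smooth $\zeta$ on $\mathbb R^{mn}$, supported in $\{1/2\le|\mathbf z|\le2\}$, with $\sum_R\zeta(\mathbf z/R)=1$ for $\mathbf z\ne0$. Let $T_R$ have kernel $K(x,\mathbf y)\,\zeta\big((x-y_1,\dots,x-y_m)/R\big)$.

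By (K0), $T\mathbf g=\sum_RT_R\mathbf g$ a.e. outside the support of any one $g_j$. By telescoping, if $g_j=h_j$ on an open set $O$ for every $j$, then
$$T\mathbf g-T\mathbf h=\sum_R(T_R\mathbf g-T_R\mathbf h)\quad\text{a.e. on }O.\tag{6}$$
The $R$-th term vanishes at $x$ if $B(x,2R)\subset O$.

Say that $g$ *has scale* $\ell<\infty$ if $g\in\mathcal D$ and $g$ vanishes outside a cube of radius $\ell$. Any $g\in L_c^\infty$ may be assigned scale $\infty$. For a tuple $\mathbf g$ with assigned scales $\ell_j$, put
$$\mathbf t(R)=\big(\min(1,\ell_j/R)\big)_{j=1}^m.$$

**Lemma 1.** $|T_R\mathbf g(x)|\lesssim\Omega(\mathbf t(R))\prod_j\langle g_j\rangle_{B(x,4R)}$.

*Proof.* It suffices to prove the bound with $\omega_j(\ell_j/R)$ in place of $\Omega(\mathbf t(R))$, for each $j$. If $\ell_j>R/8$, this follows from (K1) and (2).

Otherwise let $Q_j$ be the cube of $g_j$, and fix the other variables. We may assume that the cutoff is nonzero at some $y_j\in Q_j$. At this point $R/2\le\rho\le2R$. So the other variables lie in $B(x,4R)$, and $Q_j\subset B(y_j,2\ell_j)\subset B(x,4R)$.

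Apply (K2) with $\delta=2\ell_j$. On $Q_j$ we obtain $|K-P|\lesssim\omega_j(\ell_j/R)R^{-mn}$, and hence $|P|\lesssim R^{-mn}$. On $Q_j$ the cutoff differs from its Taylor polynomial $P'$ of degree $d$ by $O((\ell_j/R)^{d+1})$, which is $O(\omega_j(\ell_j/R))$ by (2).

Thus the kernel of $T_R$ differs from $PP'$ on $Q_j$ by $O(\omega_j(\ell_j/R)R^{-mn})$. Since $D\ge2d$, the function $g_j$ annihilates $PP'$. Integrating in the other variables finishes the proof. ∎

Now suppose that $\ell=\min_j\ell_j\in2^{\mathbb Z}$ is attained at $j=i$. Let $Q=B(c,\ell)$ be the cube of $g_i$, and put
$$E_{\mathbf g}(R)=\Omega(\mathbf t(R))\prod_j\langle g_j\rangle_{B(c,R)},\qquad \Gamma_{\mathbf g}=1_{2Q}\,|T(g_11_{4Q},\dots,g_m1_{4Q})|.$$

**Lemma 2.** $|T\mathbf g|\lesssim\Gamma_{\mathbf g}+\sum_{R\ge\ell}E_{\mathbf g}(R)1_{B(c,R)}$ *almost everywhere.*

*Proof.* If $R\ge\ell$ and $T_R\mathbf g(x)\ne0$, then $|x-c|<3R$. So Lemma 1 and (2) give $|T_R\mathbf g|\lesssim E_{\mathbf g}(8R)1_{B(c,8R)}$. Outside $2Q$ the terms with $R<\ell$ vanish, which proves the bound there.

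On $2Q$ apply (6) with $h_j=g_j1_{4Q}$. Only $R>\ell$ contributes. By (K1),
$$\sum_{R>\ell}|T_R\mathbf h|\lesssim\prod_j\langle g_j\rangle_{4Q}\lesssim E_{\mathbf g}(4\ell),$$
since $\Omega(\mathbf t(4\ell))\ge4^{-d-1}$. ∎

Next let $\mathbf a$ be a tuple of atoms with cubes $Q_j$ of radii $\ell_j\in2^{\mathbb Z}$. Some, but not all, entries may instead be functions in $L_c^\infty$ bounded by one, with $Q_j=\mathbb R^n$ and $\ell_j=\infty$. Keep the notation $Q=B(c,\ell)$ for the smallest cube, and put
$$\pi(R)=\prod_j\langle1_{Q_j}\rangle_{B(c,R)}.$$
Let $\nu_{\mathbf a}=1$ if every $Q_j$ meets $4Q$, and $\nu_{\mathbf a}=0$ otherwise. Then
$$\|\Gamma_{\mathbf a}\|_q\lesssim\nu_{\mathbf a}|Q|^{1/q},\qquad \nu_{\mathbf a}\lesssim\pi(8\ell),\qquad \nu_{\mathbf a}1_{4Q}\le\prod_j1_{9Q_j}.\tag{7}$$
The first bound follows from (K0). The other two hold because $\ell_j\ge\ell$.

For an integer $L\ge0$ define
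$$\beta=L+n-mn,\qquad\widetilde\Omega(\mathbf t)=\sum_{k\ge0}2^{k\beta}\,\Omega(2^{-k}\mathbf t).$$

**Lemma 3.** *If $\widetilde\Omega$ is finite and (C$_L$) holds, then*
$$M_\phi(T\mathbf a)\lesssim1_{4Q}M\Gamma_{\mathbf a}+\sum_{R\ge\ell}\widetilde\Omega(\mathbf t(R))\,\pi(R)\,\psi_{B(c,R)}^{\,n+L+1}.$$

*Proof.* Write $\widetilde E(R)=\widetilde\Omega(\mathbf t(R))\pi(R)$, so that $E_{\mathbf a}\le\widetilde E$. Fix $x$ and $\delta>0$. We estimate $\phi_\delta*T\mathbf a(x)$.

Suppose first that $\delta\le\max(\ell,|x-c|/2)$. If $R\ge\ell$ and $B(x,\delta)$ meets $B(c,R)$, then $x\in B(c,2R)$. The required bound follows from Lemma 2.

Suppose now that $\delta>\max(\ell,|x-c|/2)$. Choose $S\in2^{\mathbb Z}$ with $4\delta\le S<8\delta$, and put $W=B(c,S)$. Then $S\ge8\ell$ and $B(x,\delta)\subset B(c,3S/4)$. Also $|x-c|<S$, so
$$\min(1,R/S)\le2\psi_{B(c,R)}(x)\quad\text{for all }R.\tag{8}$$

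*Step 1: localizing the inputs.* Define $h_j\in\mathcal D$ as follows.

- If $\ell_j\le S$, let $h_j=a_j$ when $Q_j$ meets $W$, and $h_j=0$ otherwise. Assign it scale $\ell_j$.
- If $\ell_j>S$, let $h_j=a_j1_W-P_j1_{W+2S\mathbf e}$, where $P_j$ is the polynomial of degree at most $D$ that makes $h_j\in\mathcal D$. Assign it scale $4S$. By scaling and finite dimensionality, $\|h_j\|_1\lesssim\|a_j1_W\|_1$.

In both cases $h_j=a_j$ on $W$ and $\|h_j\|_1\lesssim|Q_j\cap4W|$. The scale of $h_j$ is at most $4\min(\ell_j,S)$.

The smallest atom is unchanged. Hence $\Gamma_{\mathbf h}=\Gamma_{\mathbf a}$, and $E_{\mathbf h}(R)=E_{\mathbf a}(R)$ for $R\le S$. With $\mathbf t$ still referring to $\mathbf a$, (2) gives
$$E_{\mathbf h}(2^kS)\lesssim2^{-kmn}\,\Omega\big(2^{-k}\mathbf t(4S)\big)\,\pi(4S)\qquad(k\ge1).$$
Therefore
$$\sum_{R>S}(R/S)^{n+L}E_{\mathbf h}(R)\lesssim\widetilde E(4S).\tag{9}$$

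*Step 2: the difference.* Apply (6) on $W$ at a point $z\in B(x,\delta)$. Only $R\ge S/4$ contributes, and for these $R$ we have $B(z,4R)\subset B(c,8R)$. By Lemma 1 and (9), for a.e. such $z$,
$$|T\mathbf a(z)-T\mathbf h(z)|\lesssim\sum_{R>S}\big(E_{\mathbf a}(R)+E_{\mathbf h}(R)\big)\lesssim\sum_{R>S}\widetilde E(R).$$
By (8), this has the required form.

*Step 3: the localized term.* Let $P$ be the Taylor polynomial of degree $L$ of $z\mapsto\phi_\delta(x-z)$ at $c$. Then
$$|\phi_\delta(x-z)-P(z)|\lesssim S^{-n}\min\big\{(|z-c|/S)^{L+1},\,(|z-c|/S)^L\big\}.$$
By (C$_L$), $\int P\,T\mathbf h=0$. So Lemma 2 for $\mathbf h$, together with (7) and (9), gives
$$|\phi_\delta*T\mathbf h(x)|\lesssim(\ell/S)^{n+L+1}\nu_{\mathbf a}+\sum_{\ell\le R\le S}(R/S)^{n+L+1}\widetilde E(R)+\widetilde E(4S).$$
Since $\nu_{\mathbf a}\lesssim\widetilde E(8\ell)$ and $8\ell\le S$, the first term is absorbed by the sum. Now (8) finishes the proof. ∎

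## 4. A positive majorant

Normalize $\|f_j\|_{H^{p_j}(w_j)}=1$. All weights equal one except in Theorem C.

For $p_j<\infty$, write $f_j=\sum_{a\in\mathcal A_j}\lambda_aa$ as in (T1). For $p_j=\infty$, take $\mathcal A_j=\{f_j\}$, with coefficient one and cube $\mathbb R^n$. Put
$$G_j=\sum_{a\in\mathcal A_j}\lambda_a1_{9Q_a}.$$
By (T1) and (T2), $\|G_j\|_{L^{p_j}(w_j)}\lesssim1$. Define
$$\mathcal E(x)=\sum_{\mathbf a\in\prod\mathcal A_j}\ \sum_{R\ge\min_j\ell_{a_j}}\Omega(\mathbf t(R))\prod_j\lambda_{a_j}\langle1_{Q_{a_j}}\rangle_{B(x,R)}.$$
Define $\widetilde{\mathcal E}$ in the same way with $\widetilde\Omega$.

**Proposition 4.**

(a) *We have $|T\mathbf f|\lesssim\Gamma+\mathcal E$ for a function $\Gamma$ with $\|\Gamma\|_{L^p(w)}\lesssim1$.*

(b) *Under the hypotheses of Lemma 3, if $n+L+1>n\iota_w/p$, then $\|T\mathbf f\|_{H^p(w)}\lesssim1+\|\widetilde{\mathcal E}\|_{L^p(w)}$.*

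*Proof.* Put $\lambda_{\mathbf a}=\prod\lambda_{a_j}$. The decomposition of $f_j$ converges in $L^{q_j}$, so $T\mathbf f$ is the $L^q$ limit of finite partial sums of $\sum\lambda_{\mathbf a}T\mathbf a$. We may therefore sum the bounds of Lemmas 2 and 3 over $\mathbf a$.

By (7), (T3) and the $L^q$ boundedness of $M$, the function $\Gamma=\sum\lambda_{\mathbf a}1_{4Q}M\Gamma_{\mathbf a}$ satisfies
$$\|\Gamma\|_{L^p(w)}\lesssim\Big\|\prod_jG_j\Big\|_{L^p(w)}\lesssim1.$$
In (b), use (T2) to replace $\psi_{B(c,R)}^{n+L+1}$ by $1_{B(c,R)}$. Finally, $x\in B(c,R)$ implies $B(c,R)\subset B(x,2R)$. By (2), the remaining sums are at most $C\mathcal E$ and $C\widetilde{\mathcal E}$. ∎

We need two elementary bounds for these sums.

**Splitting.** For $I\subset\{1,\dots,m\}$, let $\mathcal E_I$ be defined like $\mathcal E$ using only the indices in $I$. It is zero if $I$ contains no index with $p_j<\infty$. Then
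$$\mathcal E\le\mathcal E_I\prod_{j\notin I}MG_j+\mathcal E_{I^c}\prod_{j\in I}G_j.\tag{10}$$
To see this, consider first the terms with $R\ge\min_{j\in I}\ell_{a_j}$. Restrict the minimum defining $\Omega$ to $I$, and sum over the other atoms. This gives the first product. In the remaining terms, $R\ge\min_{j\notin I}\ell_{a_j}$, and $\langle1_{Q_{a_j}}\rangle_{B(x,R)}\le1_{2Q_{a_j}}(x)$ for each $j\in I$. This gives the second.

**Factorization.** If all $p_j<\infty$ and $\Omega(\mathbf t)\lesssim\prod t_j^{\gamma_j}$ with $\gamma_j\ge0$, then
$$\mathcal E\lesssim\prod_j\sum_{a\in\mathcal A_j}\lambda_a\psi_{Q_a}^{\,n+\gamma_j}.\tag{11}$$
Indeed, $\min(1,\ell_a/R)^\gamma\langle1_{Q_a}\rangle_{B(x,R)}$ is at most $\min(1,\ell_a/R)^{n+\gamma}$, and it vanishes unless $|x-c_a|<R+\ell_a$. So both its supremum over all $R$ and its sum over $R\ge\ell_a$ are $O(\psi_{Q_a}(x)^{n+\gamma})$. Use the sum for the smallest atom and the supremum for the others. The same argument applies to $\widetilde{\mathcal E}$ and $\mathcal E_I$.

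Put $\theta_k=\theta(2^{-k})$. By (2), $\Theta^r\approx\sum_{k\ge0}\theta_k^r\ge1$.

**Proposition 5.** *Let all weights equal one and all $\omega_j=\omega$, and assume (M). Then $\|\mathcal E\|_p\lesssim\Theta$, where $r=1$ if $J=\emptyset$. This holds for any number $m\ge1$ of factors.*

*Proof.* For $p_j<\infty$ put $U_{j,0}=G_j$ and
$$U_{j,k}(x)=\sum_{a\in\mathcal A_j}\lambda_a\langle1_{Q_a}\rangle_{B(x,2^k\ell_a)}\qquad(k\ge1).$$
We claim that
$$\|U_{j,k}\|_{p_j}\lesssim2^{k\sigma_j}.\tag{12}$$
For $p_j\le1$, bound each average by $2^{-kn}1_{2^{k+1}Q_a}$ and use $\sum\lambda_a^{p_j}|Q_a|\lesssim1$. For $p_j>1$, Fubini's theorem gives $\int U_{j,k}\,g\le\int G_j\,Mg$ for $g\ge0$, and (12) follows by duality.

For every fixed $R$,
$$\sum_{a\in\mathcal A_j,\ \ell_a\ge2^{-k}R}\lambda_a\langle1_{Q_a}\rangle_{B(x,R)}\le V_{j,k}(x),\qquad V_{j,k}:=\min\Big(MG_j,\sum_{l=0}^kU_{j,l}\Big).$$
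For $p_j=\infty$ we take $V_{j,k}=1$. Sort the terms of $\mathcal E_I$ by the index $i$ of the smallest atom, and write $R=2^k\ell_{a_i}$. This gives
$$\mathcal E_I\le\sum_{i\in I,\ p_i<\infty}\ \sum_{k\ge0}\omega(2^{-k})\,U_{i,k}\prod_{j\in I\setminus\{i\}}V_{j,k}.\tag{13}$$

For $I=J^c$, use $V_{j,k}\le MG_j$, Hölder's inequality and the triangle inequality in $L^{p_i}$. Since $r\le1$, we obtain
$$\|\mathcal E_{J^c}\|_u\lesssim\sum_k\omega(2^{-k})\le\sum_k\theta_k\lesssim\Theta.$$
This settles the case $J=\emptyset$. Otherwise, by (10) with $I=J$, it remains to prove $\|\mathcal E_J\|_r\lesssim\Theta$.

For $j\in J$ put $X_{j,k}=2^{-k\sigma_j}U_{j,k}$ and $Y_{j,k}=\sum_{l\le k}2^{(l-k)\sigma_j}X_{j,l}$. Then $\|X_{j,k}\|_{p_j}\lesssim1$, and (13) gives
$$\mathcal E_J\le\sum_{i\in J}\sum_{k\ge0}\theta_k\,X_{i,k}\prod_{j\in J\setminus\{i\}}Y_{j,k}.$$

If no $p_j$ equals one, then $\sigma_j>0$ and $\|Y_{j,k}\|_{p_j}\lesssim1$ for all $j\in J$. Hölder's inequality and subadditivity of $\|\cdot\|_r^r$ give $\|\mathcal E_J\|_r^r\lesssim\sum\theta_k^r$.

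If some $p_j$ equals one, then $\theta_k$ is nonincreasing in $k$, either by (M) or because $\sigma=0$. For fixed $i$ and $N=1,2,4,\dots$, the terms with $N-1\le k<2N-1$ have sum at most
$$\theta_{N-1}\prod_{j\in J}\ \sum_{l<2N}X_{j,l}.$$
The $j$-th factor has $L^{p_j}$ quasi-norm $O(N^{1/p_j})$. Hence
$$\|\mathcal E_J\|_r^r\lesssim\sum_NN\theta_{N-1}^r\lesssim\sum_k\theta_k^r.\qquad∎$$

## 5. Proofs of the upper bounds

**Theorem A.** Combine Propositions 4(a) and 5.

**Theorem B.** Here $n+L+1>n/p$, and
$$\beta=\lfloor n/p\rfloor-mn\le\sum_jn(1/p_j-1)\le\sigma.$$
We have $\beta=\sigma$ exactly in the resonant case. Moreover $\widetilde\Omega(\mathbf t)=\min_j\widetilde\omega(t_j)$, where
$$\widetilde\omega(t)=t^\sigma\widetilde\theta(t),\qquad\widetilde\theta(t)=\sum_{l\ge0}2^{l(\beta-\sigma)}\theta(2^{-l}t).$$

If $\beta<\sigma$, then $\sum_k\widetilde\theta(2^{-k})^r\lesssim\sum_k\theta_k^r$ because $r\le1$. Also $\widetilde\theta$ inherits (M).

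If $\beta=\sigma$, then $r=p$ and $\widetilde\theta(2^{-k})=\sum_{l\ge k}\theta_l$. This sequence is in $\ell^p$ exactly when (4) holds. It is nonincreasing, which is all that the proof of Proposition 5 uses of (M).

In both cases $\widetilde\omega/\widetilde\omega(1)$ is a modulus. Proposition 5 bounds $\|\widetilde{\mathcal E}\|_p$, and Proposition 4(b) applies.

**Theorem C.** By (5), we can choose $\gamma_j>\tau_j$ with $\sum\gamma_j/s_j=1$. A minimum is at most a weighted geometric mean, so $\Omega(\mathbf t)\le\prod t_j^{\gamma_j}$. Since $n+\gamma_j>n\max(1,\iota_{w_j}/p_j)$, (T2) bounds the $j$-th factor of (11) in $L^{p_j}(w_j)$. Hölder's inequality and Proposition 4(a) give the first assertion.

If $w_j\in A_{v_j}$ with $v_j>1$, then $w\in A_v$ for $v=\sum pv_j/p_j$. This follows by applying Hölder's inequality to both averages in the $A_v$ condition. Thus $\iota_w/p\le\sum\iota_{w_j}/p_j$.

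If $L=0$, then $\beta\le0$. Otherwise $\beta\le n\iota_w/p-mn\le\sum\tau_j$. In either case $\beta<\sum\gamma_j$, so $\widetilde\Omega(\mathbf t)\lesssim\prod t_j^{\gamma_j}$. Hence (11) holds for $\widetilde{\mathcal E}$, and Proposition 4(b) gives the second assertion.

**Theorem D.** Apply (10) with $I=\{j:p_j<1\}$. Since $\sum_{j\in I}\sigma_j/s_j=1$, (11) with $\gamma_j=\sigma_j$ gives
$$\mathcal E_I\lesssim\prod_{j\in I}\sum_{a\in\mathcal A_j}\lambda_a\psi_{Q_a}^{\,n/p_j}.$$
We have $\|\psi_Q^{n/p_j}\|_{p_j,\infty}^{p_j}\lesssim|Q|$. So (T1) and (T4) bound the $j$-th factor in $L^{p_j,\infty}$.

The function $MG_j$ is bounded in $L^{1,\infty}$ if $p_j=1$, and in $L^{p_j}$ if $p_j>1$. Hölder's inequality for Lorentz spaces therefore bounds the first term of (10) in $L^{p,u}$.

For the second term, apply Proposition 5 to the indices in $I^c$, with the larger common modulus $t^{\min_j s_j}$. For these indices $\sigma_j=0$, so (3) holds. Thus the second term is bounded in $L^p$, as is $\Gamma$. Since $L^p\subset L^{p,u}$, Proposition 4(a) finishes the proof. ∎

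## 6. Sharpness

### 6.1. Model operators

Let $Z=B(\tfrac32\mathbf e,\tfrac12)$. In this section $\ell Z$ denotes dilation about the origin. The sets $\ell Z$ and $\ell'Z$ are disjoint when $\ell'\ge2\ell$. Fix a real $\chi\in C_c^\infty(Z)\cap\mathcal D$ with $\int\chi^2=1$.

**Lemma 6.** *Suppose that $R_{k+1}\ge2R_k$, $0<\ell_{j,k}\le R_k$ and $0\le c_k\le\min_j\omega_j(\ell_{j,k}/R_k)$. Let the functions $\chi_k$ belong to a finite subset of $C_c^\infty(Z)$. Then*
$$T\mathbf f(x)=\sum_{k\ge0}c_kR_k^{-mn}\chi_k(x/R_k)\prod_j\int f_j(y)\chi(y/\ell_{j,k})\,dy$$
*belongs to $CZ(\omega_1,\dots,\omega_m)$ for every choice of $(q_j)$, with $C_T\lesssim\max_k\|\chi_k\|_\infty$. If all $\omega_j=t^s$, its kernel satisfies (1) in all variables for $|\alpha|\le s$.*

*Proof.* At each $x$ at most one term is nonzero. On the support of the $k$-th term of the kernel, $\rho\le4R_k$. This gives (K1). It also gives $|T\mathbf f|\lesssim\prod Mf_j$, and hence (K0).

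For (K2), let $x\in R_kZ$. We may assume that the kernel is not identically zero for $z\in B(y_j,\delta)$, which forces $\rho\le8R_k$. Write $\ell=\ell_{j,k}$. Either a Taylor polynomial or zero approximates $\chi(z/\ell)$ on $B(y_j,\delta)$ with error $O(\min(1,\delta/\ell)^{d+1})$. By (2),
$$c_k\min(1,\delta/\ell)^{d+1}\le\omega_j\big(\min(\ell,\delta)/R_k\big)\lesssim\omega_j(\delta/\rho).$$
This proves (K2). The last assertion follows by differentiating and using $c_k\le(\min_j\ell_{j,k}/R_k)^s$. ∎

Unless stated otherwise, we take $\chi_k=\chi$.

### 6.2. Necessity of (3) and optimality of $u$

Put $b_k=\min(1,\theta_k)$. If (3) fails, then $\Sigma_N:=\sum_{k<N}b_k^r\to\infty$.

Take $R_k=2^k$ and $c_k=2^{-k\sigma}b_k$. For $j\in J$, take $\ell_{j,k}=1$ and $f_j=\chi$. For $j\notin J$, take $\ell_{j,k}=2^k$ and
$$f_j=\sum_{k<N}b_k^{r/p_j}2^{-kn/p_j}\chi(\cdot/2^k).\tag{14}$$
Then $\prod\|f_j\|_{H^{p_j}}\approx\Sigma_N^{1/u}$. Using $\sigma=n/r-n|J|$ and $1+r/u=r/p$, we find
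$$T\mathbf f(x)=b_k^{r/p}2^{-kn/p}\chi(x/2^k)\qquad(x\in2^kZ,\ k<N).$$
Therefore $\|T\mathbf f\|_p\gtrsim\Sigma_N^{1/p}$, and $\|T\|\gtrsim\Sigma_N^{1/r}\to\infty$. This proves necessity in Theorem A.

In the nonresonant case, $\beta<\sigma$, so $\sum c_k2^{k\beta}<\infty$. The moments of $T\mathbf g$ of order at most $L$ then converge absolutely and vanish term by term. Thus $T$ satisfies (C$_L$). Since $\|T\mathbf f\|_p\lesssim\|T\mathbf f\|_{H^p}$, necessity in Theorem B(1) follows.

If $\omega=t^\sigma$, then $b_k=1$. The same functions give $\|T\mathbf f\|_{p,v}\gtrsim N^{1/v}$ and $\prod\|f_j\|_{H^{p_j}}\approx N^{1/u}$. So boundedness into $L^{p,v}$ forces $v\ge u$. This completes Theorem D.

### 6.3. A translation-invariant example

Keep $b_k$ and $c_k$ from §6.2, and relabel so that $1\in J$. Take an even Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $B(0,2)$, whose Fourier transform $\widehat\varphi(\xi)=\int\varphi(x)e^{-ix\cdot\xi}dx$ is supported in $B(0,1)$. Put
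$$\Psi(\mathbf z)=(z_1\cdot\mathbf e)\prod_j\varphi(z_j),\qquad K_0(\mathbf z)=\sum_{k\ge0}c_k2^{-kmn}\Psi(2^{-k}\mathbf z).$$
The function $\widehat\Psi$ is smooth, compactly supported and zero at the origin. Hence $|\partial^\alpha\widehat{K_0}(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. By the Coifman–Meyer theorem (see [GT]), $m$-linear convolution with $K_0$ maps $\prod L^{q_j}$ into $L^q$.

Let $T$ be $m$-linear convolution with $e^{4i\sum_{j\in J}z_j\cdot\mathbf e}K_0(\mathbf z)$. It differs from the previous operator only by modulations of the inputs and the output, so (K0) holds.

Put $\rho_+=\max(1,\rho)$. By (2) and $c_k\le\omega(2^{-k})$, the kernel and its derivatives of order at most $d+1$ are $O(\omega(1/\rho_+)\rho_+^{-mn})$. This gives (K1). For (K2), use $P=0$ if $\delta\ge1$. If $\delta<1$, use the Taylor polynomial and the inequality $\delta^{d+1}\omega(1/\rho_+)\le\omega(\delta/\rho)$.

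For $j\in J$, let $f_j=e^{4ix\cdot\mathbf e}g$, where $\widehat g\in C_c^\infty(B(0,2))$ equals one on $B(0,1)$. For $j\notin J$, use (14) with $1_Z$ in place of $\chi$. When $p_j<\infty$, these functions are limits of elements of $\mathcal D$ in both $H^{p_j}$ and $L^{q_j}$, so they are admissible test functions.

Convolution with $g$ fixes each factor of $\Psi(2^{-k}\cdot)$. Thus, apart from a common unimodular factor, every term of $T\mathbf f(x)$ is nonnegative when $x\cdot\mathbf e>0$. On $2^kZ$, for $k<N$, the $k$-th term is $\gtrsim b_k^{r/p}2^{-kn/p}$. As before, $\|T\|\gtrsim\Sigma_N^{1/r}$. This completes Theorem A.

### 6.4. Necessity of (4)

Assume resonance, so that $n/p=n+L=\sigma+mn$, and suppose that (4) fails. We can choose $0\le b_k\le\theta_k$ with
$$\sum_kb_k<\infty,\qquad\sum_k\Big(\sum_{l\ge k}b_l\Big)^p=\infty.$$
If $\sum\theta_k<\infty$, take $b_k=\theta_k$. Otherwise choose disjoint finite sets $I_i\subset[4^i,\infty)$ with $\sum_{k\in I_i}\theta_k\ge1$. Scale $\theta_k$ on $I_i$ to have total $2^{-i}$, and put $b_k=0$ elsewhere.

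In Lemma 6 take $R_k=2^k$ and all $\ell_{j,k}=1$. For $k\ge1$, take $c_k=2^{-k\sigma}b_k$ and $\chi_k=\chi^2$. Take $c_0=1$, and choose $\chi_0\in C_c^\infty(Z)$ so that
$$F=\chi_0+\sum_{k\ge1}b_k2^{-kn/p}\chi^2(\cdot/2^k)$$
has vanishing moments up to order $L$. These moments converge absolutely because $\sum b_k<\infty$. Every $T\mathbf g$ is a multiple of $F$, so (C$_L$) holds. Also $T(\chi,\dots,\chi)=F$.

Choose $\eta\in C_c^\infty(B(0,1))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,1/2)$. Put $\Phi(z)=(z\cdot\mathbf e)^L\eta(z)$. For $k\ge2$, the vanishing of the moment of order $L$ gives
$$\Big|2^{-kn}\!\int F(z)\Phi(2^{-k}z)\,dz\Big|=2^{-kn/p}\!\int(z\cdot\mathbf e)^LF(z)\big(1-\eta(2^{-k}z)\big)dz\gtrsim2^{-kn/p}\sum_{l\ge k}b_l.$$
The left side is at most a constant times the grand maximal function of $F$ at every point of $2^kZ$. Hence
$$\|F\|_{H^p}^p\gtrsim\sum_{k\ge2}\Big(\sum_{l\ge k}b_l\Big)^p=\infty.$$
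This completes Theorem B.

### 6.5. Necessity of (5)

Given $\iota_j\ge1$, take $w_j=|x|^{n(\iota_j-1)}$, so that $\iota_{w_j}=\iota_j$. Suppose $\sum\tau_j/s_j\ge1$, and relabel so that $\tau_1>0$.

In Lemma 6 take $R_k=\Lambda^k$ and $c_k=R_k^{-s_1}$. Take $\ell_{j,k}=R_k^{1-s_1/s_j}$ if $\tau_j>0$, and $\ell_{j,k}=R_k$ otherwise. Choose $\Lambda\ge2$ so large that, for each $j$, distinct values of $\ell_{j,k}$ differ by a factor of at least two. Put
$$f_j=\sum_\ell\ell^{-n\iota_j/p_j}\chi(\cdot/\ell),\tag{15}$$
where $\ell$ runs over the distinct values of $\ell_{j,k}$ with $k<N$.

By (T1), $\|f_j\|_{H^{p_j}(w_j)}\lesssim N^{1/p_j}$. Moreover $f_1=\chi$, whose norm is independent of $N$. On $R_kZ$, for $k<N$,
$$T\mathbf f(x)=R_k^{\,s_1(\sum_j\tau_j/s_j-1)}\,R_k^{-\sum_jn\iota_j/p_j}\,\chi(x/R_k).$$
The first factor is at least one, and the second is comparable to $w(R_kZ)^{-1/p}$. Thus $\|T\mathbf f\|_{L^p(w)}\gtrsim N^{1/p}$, whereas the product of the input norms is $O(N^{1/p-1/p_1})$. This completes Theorem C.

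### 6.6. The role of (M)

Suppose that $0<\sigma<d+1$ and that $\mu\ge1$ of the exponents equal one. The moduli
$$\omega_N(t)=\max\big\{t^{d+1},\,2^{-N\sigma}\min(1,2^Nt)^{d+1}\big\}$$
satisfy (3) uniformly in $N$.

In Lemma 6 use only $0\le k<N$, with $R_k=2^k$ and $c_k=2^{-N\sigma}$. Let $\ell_{j,k}$ equal $2^{k-N}$, $1$ or $2^k$ according as $p_j<1$, $p_j=1$ or $p_j>1$. Then $T\in CZ(\omega_N)$ with $C_T\lesssim1$.

Define $f_j$ by (15) with $\iota_j=1$. Then $T\mathbf f=\sum_{k<N}2^{-kn/p}\chi(\cdot/2^k)$, while $\prod\|f_j\|_{H^{p_j}}\lesssim N^{1/p-\mu}$. Hence $\|T\|\gtrsim N^\mu$, and the estimate $\|T\|\lesssim C_T\Theta$ fails without (M).
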